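\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\ \ }{\hfill$\Box$\bigskip}

\begin{document}

\title{A short proof of the spectral Tur\'an theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Guiduli and Nikiforov, the Tur\'an graph $T_r(n)$ is the only
graph of largest spectral radius among the $K_{r+1}$-free graphs on $n$
vertices. We give a short self-contained proof, uniqueness included. It uses
the eigenvalue equation at the vertices of one greedily chosen clique and the
concavity of $t/(\lambda+t)$.\bigskip

\textbf{Keywords:} \textit{spectral radius, Tur\'an graph, clique number,
greedy algorithm}
\end{abstract}

\section{Introduction}

Throughout, $\mu(G)$ is the spectral radius of the adjacency matrix of a graph
$G$, and $\Gamma(u)$ is the neighborhood of a vertex $u$. The Tur\'an graph
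$T_r(n)$ is the complete $r$-partite graph on $n$ vertices whose class sizes
differ by at most one; for $r\geq n$ it is $K_n$.

Wilf \cite{Wil86} bounded the spectral radius of a $K_{r+1}$-free graph on $n$
vertices by $(1-1/r)n$. The exact result was found by Guiduli \cite{Gui96}
and, independently, by Nikiforov \cite[Theorem 1]{Nik07}.

\begin{theorem}\label{th1}
Let $n,r\geq1$, and let $G$ be a $K_{r+1}$-free graph on $n$ vertices. If
$\mu(G)\geq\mu(T_r(n))$, then $G=T_r(n)$.
\end{theorem}

Nikiforov's proof combines an inequality between $\mu(G)$ and the clique counts
of $G$ \cite{Nik02}, Zykov's theorem on the number of cliques \cite{Zyk49}, and
the characteristic polynomial of $T_r(n)$. Guiduli's proof, as described in
\cite[Section 2]{LiPe23}, has two stages. A weighted form of Erd\H{o}s's degree
majorization \cite{Erd70} first turns $G$ into a complete multipartite graph
without lowering the spectral radius, and then the complete multipartite graphs
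are compared with each other. Li and Peng \cite{LiPe23} carry out the first
stage by Zykov symmetrization of an extremal graph, which they first show to be
connected; for the second stage they quote the $r$-partite case of the theorem,
proved by Feng, Li and Zhang \cite{FLZ07}. More recently, Liu and Ning
\cite{LiNi26} proved, by a longer argument, a strengthening about neighborhoods
that Guiduli had conjectured.

The proof below needs only one stage. The calculation that determines
$\mu(T_r(n))$ turns out to remain valid, as an inequality, in every
$K_{r+1}$-free graph; see (\ref{key}). So the graph is never modified, and we
need no Rayleigh principle, no reduction to connected graphs, and no separate
result on $r$-partite graphs. The one fact we quote is that the spectral radius
of a nonnegative matrix is an eigenvalue with a nonnegative eigenvector.

The closest earlier argument is Guiduli's. Our partition is the one underlying
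his version of Erd\H{o}s's algorithm, and the idea of choosing its vertices by
eigenvector weight is his. With degrees in place of weights, the same greedy
clique was used by Faudree \cite{Fau92} and by Bollob\'as and Nikiforov
\cite{BoNi05}. Identity (\ref{tur}) is standard \cite[p.~74]{CDS80}, and it is
combined with convexity, for a lower bound, in \cite{LiNi26}. The contribution
of this note is to read off both the bound and the extremal graph directly from
(\ref{key}).

\section{Proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The case $r=1$ is trivial, and if $r>n$ we may replace $r$ by $n$. So let
$2\leq r\leq n$. Put $\mu=\mu(G)$ and $\lambda=\mu(T_r(n))$; thus
$\mu\geq\lambda>0$.

Let $t_1,\dots,t_r$ be the class sizes of $T_r(n)$. Take a nonnegative
eigenvector of $T_r(n)$ for $\lambda$ with sum $1$, and let $y_i$ be its sum
over the $i$th class. Adding the eigenvalue equations over this class gives
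$\lambda y_i=t_i(1-y_i)$, that is, $y_i=t_i/(\lambda+t_i)$. Hence
\begin{equation}\label{tur}
\sum_{i=1}^{r}\frac{t_i}{\lambda+t_i}=1.
\end{equation}

Now take a nonnegative eigenvector $(x_u)$ of $G$ for $\mu$ with sum $1$, and
call $x_u$ the \emph{weight} of $u$. For $i=1,2,\dots$, as long as vertices
remain, pick a heaviest remaining vertex $v_i$, and remove the set $V_i$
consisting of $v_i$ and its remaining non-neighbors. The vertices $v_i$ are
pairwise adjacent, so this partitions $V(G)$ into at most $r$ sets. Let $n_i$
be the size of $V_i$ and $w_i$ its total weight. Since $v_i$ is heaviest in
$V_i$ and has no neighbor in $V_i$,
\begin{equation}\label{key}
\lambda w_i\leq n_i\,\mu x_{v_i}=n_i\sum_{u\in\Gamma(v_i)}x_u\leq n_i(1-w_i),
\end{equation}
that is, $w_i\leq n_i/(\lambda+n_i)$. Setting $n_i=w_i=0$ for any unused
indices $i\leq r$, we get
\begin{equation}\label{sum}
1=\sum_{i=1}^{r}w_i\leq\sum_{i=1}^{r}\frac{n_i}{\lambda+n_i}
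\leq\sum_{i=1}^{r}\frac{t_i}{\lambda+t_i}=1.
\end{equation}
The second inequality is strict unless the $n_i$ are the $t_i$ in some order.
Indeed, $t/(\lambda+t)$ is strictly concave for $t\geq0$, so whenever
$n_i\geq n_j+2$, moving a unit from $n_i$ to $n_j$ increases the sum.

Thus equality holds throughout (\ref{sum}) and (\ref{key}). By (\ref{sum}), the
sets $V_1,\dots,V_r$ have the class sizes of $T_r(n)$, and every $w_i$ is
positive. By the first inequality of (\ref{key}), all vertices of $V_i$ have
the same weight, so all weights are positive. By the second, $v_i$ is then
adjacent to every vertex outside $V_i$.

An edge inside $V_i$ would now form a $K_{r+1}$ with the vertices $v_j$,
$j\neq i$. So every $u\in V_i$ satisfies
$\Gamma(u)\subseteq V(G)\setminus V_i=\Gamma(v_i)$. These two neighborhoods
have the same total weight $\mu x_u=\mu x_{v_i}$, and therefore coincide. Hence
$G=T_r(n)$.
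\end{proof}

\section{Concluding remarks}

The proof does not use the symmetry of the adjacency matrix. Let $G$ be a
digraph on $n$ vertices, without loops or parallel arcs but with opposite arcs
allowed, that contains no transitive tournament on $r+1$ vertices. Read
``neighbor'' as ``out-neighbor''. The greedy vertices form a transitive
tournament, and in the last paragraph of the proof so do the vertices $v_j$,
$j\neq i$, followed by an arc inside $V_i$. Nothing else changes. Hence
$\mu(G)<\mu(T_r(n))$ unless $G$ is $T_r(n)$ with each edge replaced by two
opposite arcs. The corresponding problem for the number of arcs was solved by
Brown and Harary \cite{BrHa70}.

The same argument reproves Nikiforov's extension \cite{Nik17} of Theorem
\ref{th1} to the matrix $A_\alpha=\alpha D+(1-\alpha)A$, where $A$ is the
adjacency matrix, $D$ is the diagonal matrix of the degrees $d(u)$, and
$0\leq\alpha<1-1/r$. Let $2\leq r\leq n$. As $(1-\alpha)r>1$, there is
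$\lambda>0$ with
\[
(1-\alpha)\sum_{i=1}^{r}\frac{t_i}{\lambda+t_i}=1.
\]
The positive vector with entries $1/(\lambda+t_i)$ on the $i$th class is an
eigenvector of $A_\alpha(T_r(n))$ for $\alpha n+\lambda$, which is therefore
the spectral radius of this matrix. Suppose that $G$ is $K_{r+1}$-free of order
$n$ and that $A_\alpha(G)$ has spectral radius $\mu\geq\alpha n+\lambda$. Form
the partition from a nonnegative eigenvector of $A_\alpha(G)$ for $\mu$ with
sum $1$. Since $d(v_i)\leq n-n_i$, in place of (\ref{key}) we have
\[
(\lambda+\alpha n_i)w_i\leq n_i\bigl(\mu-\alpha d(v_i)\bigr)x_{v_i}
\leq(1-\alpha)n_i(1-w_i),
\]
and so $w_i\leq(1-\alpha)n_i/(\lambda+n_i)$. Summing forces equality as before.
In the final step, the neighborhoods of $u$ and $v_i$ coincide because
$\mu x_u=\sum_{z\in\Gamma(u)}(\alpha x_u+(1-\alpha)x_z)$ is a sum of positive
terms. Thus $G=T_r(n)$. For $\alpha=1/2$ and $r\geq3$ this is the Tur\'an
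theorem for the signless Laplacian.

\end{document}
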